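# Strong Sequentiality and Definability in the λ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first problem on the RTA list of open problems, posed by Klop, asks which term rewriting systems can be defined directly in the λ-calculus. The best known answer covers the forward-branching systems, a proper subclass of the strongly sequential systems of Huet and Lévy. We give every finite strongly sequential system a translation that preserves and reflects reduction on ground terms, and on all terms if the system is non-collapsing or forward-branching. Conversely, every set of left-hand sides that is not strongly sequential yields a system with no non-trivial translation, even on ground terms and up to equality of Böhm trees. Strong sequentiality is therefore the exact condition on left-hand sides. For individual systems there is no decidable criterion: direct definability is $\Sigma^0_1$-complete, already for orthogonal constructor systems.

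## 1 Introduction

Functional programs have two standard models: term rewriting systems, which compute by pattern matching, and the λ-calculus, which computes by substitution. A *direct definition* of a rewrite system represents each function symbol by a λ-term, so that the induced translation satisfies

$$s\to t\quad\Longrightarrow\quad [\![s]\!]\to_\beta^+[\![t]\!].\tag{$\star$}$$

Combinatory logic has a direct definition, but some orthogonal systems have none. In 1991 Klop asked which systems have one [7, Problem 1].

The obstacle is that the λ-calculus is sequential [3]. Rewriting has its own notion of this kind, the *strong sequentiality* of Huet and Lévy [9]. The known general translations stop short of it, and Example 2.2 shows why: $(\star)$ can be impossible for a strongly sequential system. We show that the difficulty lies only in steps that contract a redex to a variable. On ground terms the two notions of sequentiality agree.

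Our results are as follows. All systems are finite.

- Every strongly sequential system has a translation that satisfies $(\star)$ on ground terms and reflects reduction and conversion. For non-collapsing systems and for forward-branching systems, this holds on all terms (Theorem 4.4).
- A set of left-hand sides is strongly sequential if and only if an associated test system has a non-trivial translation on ground terms (Theorem 5.4).
- Direct definability of orthogonal constructor systems is $\Sigma^0_1$-complete (Theorem 6.1).

Klop's question is informal, and these results answer it in two precise forms: as a question about left-hand sides on ground terms, and as a decision problem.

**Related Work.** Berarducci and Böhm [2] define the canonical systems in the λ-calculus, and Byun, Kennaway and Sleep [4] extend this to separable systems. The closest work is that of Byun, Kennaway, van Oostrom and de Vries [5]. They translate Strandh's forward-branching systems [14], preserving equality and some inequalities. They also prove that these are exactly the systems with a translation of their kind that is uniform in the right-hand sides. For this class, our contribution is that the translation preserves and reflects reduction itself. Dal Lago and Martini [6] simulate orthogonal constructor systems under call-by-value evaluation, whereas $(\star)$ concerns every rewrite step.

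Our matching strategies recast the analysis of matching in [9, 11]. The translation uses Scott's encoding of data. It also keeps a copy of the current redex, a device reminiscent of the memory of Nederpelt and Klop [10]. The converse combines Berry's sequentiality theorem [3] with the inseparability argument behind Scott's version of Rice's theorem [1, §6.6].

## 2 Direct Definitions: A First Look

### 2.1 Rewrite Systems

We identify linear terms up to renaming of variables. We write $t\le p$ if $p$ is an instance of the linear term $t$. Two terms are *compatible* if they have the same function symbol at every position where both have one.

Throughout, $L$ is a finite set of linear non-variable terms, called *left-hand sides*. Their proper non-variable subterms form the set $V$ of *value patterns*. We assume that $L$ is *non-overlapping*: no member of $L$ is compatible with another member of $L$ or with a member of $V$. A *proper prefix* is a non-variable linear term $t$ with $t\le l$ and $t\ne l$ for some $l\in L$.

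An *orthogonal system* with left-hand sides $L$ has one rule $l\to r$ for each $l\in L$, and every variable of $r$ occurs in $l$. It is *non-collapsing* if no $r$ is a variable.

### 2.2 Interpretations

An *interpretation* assigns to each $n$-ary symbol $f$ a λ-term $F$ with free variables among $x_1,\dots,x_n$. It extends to terms by

$$[\![x]\!]=x,\qquad [\![f(s_1,\dots,s_n)]\!]=F[x_1:=[\![s_1]\!],\dots,x_n:=[\![s_n]\!]].$$

This translation commutes with substitution. We write $\mathrm{BT}(M)$ for the Böhm tree of $M$.

**Definition 2.1.** An interpretation is a *direct definition* if $(\star)$ holds for all terms. It is *exact* on a set $X$ of terms if the following hold.

- **(E1)** The implication $(\star)$ holds for $s,t\in X$.
- **(E2)** For $s,t\in X$, $[\![s]\!]\to_\beta^*[\![t]\!]$ implies $s\to^*t$, and $[\![s]\!]=_\beta[\![t]\!]$ implies $s\leftrightarrow^*t$.
- **(E3)** Distinct ground normal forms have translations with distinct Böhm trees.

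It is a *ground model* if $\mathrm{BT}([\![s]\!])=\mathrm{BT}([\![t]\!])$ for every step $s\to t$ between ground terms. A ground model is *non-trivial* if it does not give all ground terms the same Böhm tree.

Our positive results produce exact interpretations, and our main negative results exclude even non-trivial ground models. Some non-triviality condition is needed on ground terms, since sending every symbol to $(\lambda x.xx)(\lambda x.xx)$ satisfies $(\star)$ there.

**Example 2.2.** Consider the orthogonal system

$$g(c,c,z)\to z,\qquad h_1(g(d(w),y,z))\to w,\qquad h_2(g(x,d(w),z))\to w.$$

It is strongly sequential (Example 3.2 and Proposition 3.3). Suppose that it has a direct definition. An instance of $[\![g(x,y,z)]\!]$ reduces to a variable, so this term has a head normal form with head $x$, $y$ or $z$.

Suppose the head is $y$ or $z$. Substituting a closed unsolvable term for both variables turns $[\![g(d(w),y,z)]\!]$ into an unsolvable term $P$, and $[\![h_1(v)]\!][v:=P]=_\beta w$. But this instance of $[\![h_1(v)]\!]$ is either unsolvable or has a bound head variable, a contradiction. If the head is $x$, the same argument applies to $h_2$. ◇

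In this example, $h_1$ needs $g$ to inspect its first argument first, and $h_2$ needs it to inspect its second argument first. Our translation will offer both orders and let the context choose.

## 3 Matching Strategies

A context that evaluates a subterm is looking for some set $Q\subseteq V$ of value patterns. The evaluation must recognise these patterns as well as the left-hand sides, without evaluating anything at one of their variable positions.

For $Q\subseteq V$ and a proper prefix $t$, let

$$P(Q,t)=\{p\in Q\cup L\mid t\le p\}.$$

A variable position $u$ of $t$ is *strict* for $(Q,t)$ if every $p\in P(Q,t)$ has a function symbol at $u$. In that case we put $Q/(t,u)=\{p|_u\mid p\in P(Q,t)\}\subseteq V$.

**Definition 3.1 (Strategy).** A *strategy* for $L$ is a non-empty family $\mathcal Q$ of subsets of $V$, together with a choice, for every $Q\in\mathcal Q$ and every proper prefix $t$, of a position $u$ strict for $(Q,t)$ and a set $Q'\in\mathcal Q$ containing $Q/(t,u)$. We call $L$ *transitive* if $\{V\}$ carries a strategy.

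Transitivity is the condition of Toyama, Smetsers, van Eekelen and Plasmeijer [15], and it describes the forward-branching systems [8]. Our proofs use only Definition 3.1.

**Example 3.2.** For Example 2.2, let $Q_1=\{c,d(w),g(d(w),y,z)\}$ and $Q_2=\{c,d(w),g(x,d(w),z)\}$. At the prefix $g(x,y,z)$, the set $Q_i$ chooses position $i$. At every other proper prefix there is exactly one strict position. The next set is $Q_i$ at the prefix $h_i(x)$, and is arbitrary elsewhere. This is a strategy. The system is not transitive, since $(V,g(x,y,z))$ has no strict position. ◇

We recall strong sequentiality in its standard form by Ω-reduction [9, 11]. Consider ground terms with two new constants $\Omega$ and $\bullet$. For compatibility, $\Omega$ counts as a variable and $\bullet$ as a function symbol. An *Ω-step* replaces by $\Omega$ a subterm, other than $\Omega$, that is compatible with a left-hand side. An occurrence $w$ of $\Omega$ in a $\bullet$-free term $s$ is an *index* if every Ω-reduct of $s[\bullet]_w$ contains $\bullet$. The set $L$ is *strongly sequential* if every $\bullet$-free term that contains $\Omega$ and no redex has an index.

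Call a term *soft* if it Ω-reduces to $\Omega$. We use two observations.

- **(S1)** If $s|_w=\Omega$ and $s[\bullet]_w$ is soft, then $s$ is soft. To see this, replace $\bullet$ by $\Omega$ throughout the reduction.
- **(S2)** No instance of a value pattern is soft. As $L$ is non-overlapping, no Ω-step can take place at a symbol of the pattern.

**Proposition 3.3.** *$L$ is strongly sequential if and only if it has a strategy.*

*Proof.* Suppose that $L$ has no strategy. Define the *bad* subsets of $V$ inductively: $Q$ is bad if there is a proper prefix $t$ such that $Q/(t,u)$ is bad for every position $u$ strict for $(Q,t)$. If some set were not bad, the sets that are not bad would carry a strategy. So $\emptyset$ is bad.

By induction on badness we construct, for every bad $Q$, a soft redex-free term $s_Q$ that contains $\Omega$ and has the following property.

> For every occurrence $w$ of $\Omega$, the term $s_Q[\bullet]_w$ Ω-reduces to $\Omega$ or to a term compatible with a member of $Q$.

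Let $t$ witness that $Q$ is bad. Obtain $s_Q$ from $t$ by inserting $s_{Q/(t,u)}$ at each strict position $u$, and $\Omega$ at every other variable position. The inserted terms are soft and $t$ is a proper prefix, so $s_Q$ is soft and contains $\Omega$.

By (S2), no inserted term is an instance of a value pattern. The pattern of a redex in $s_Q$ would therefore lie entirely within $t$. This is impossible for a proper prefix, as $L$ is non-overlapping.

Now let $w$ lie at or below the variable position $u$ of $t$, and reduce the terms inserted at the other positions to $\Omega$. If $u$ is not strict, some $p\in P(Q,t)$ has a variable at $u$, and the result is compatible with $p$. If $u$ is strict, the induction hypothesis reduces the subterm at $u$ to a term compatible with $p|_u$ for some $p\in P(Q,t)$, and again the result is compatible with $p$. If $p\in Q$ we are done. If $p\in L$, one more step gives $\Omega$.

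The term $s_\emptyset$ has no index, so $L$ is not strongly sequential.

Conversely, let $\mathcal Q$ be a strategy. We prove the following by induction on soft, redex-free, $\bullet$-free terms $s$.

> For every $Q\in\mathcal Q$ there is an occurrence $w$ of $\Omega$ such that every Ω-reduct of $s[\bullet]_w$ contains $\bullet$ and is incompatible with all members of $Q$.

This is clear for $s=\Omega$. Otherwise let $s^\circ$ be $s$ with its maximal soft proper subterms replaced by $\Omega$. Steps below the root do not erase symbols of $s^\circ$. Since $s$ is soft, $s^\circ$ is therefore compatible with some $l\in L$.

Start with $t=f(x_1,\dots,x_n)$, where $f$ is the root of $s$. We maintain that $t\le s^\circ$, that $t\le l$, and that every member of $Q\cup L$ outside $P(Q,t)$ is incompatible with $t$. Since $s$ is not a redex, $t$ is a proper prefix. Let the strategy choose $u$ and $Q'$ for $(Q,t)$. If $s^\circ$ has a function symbol at $u$, then $l$ has the same symbol there, and we add it to $t$. Strictness of $u$ preserves the invariant. Eventually we reach a position $u$ with $s^\circ|_u=\Omega$, so that $s|_u$ is soft. The induction hypothesis for $s|_u$ and $Q'$ gives an occurrence $w'$. Put $w=uw'$.

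Consider a reduct of $s[\bullet]_w$ reached without a root step. By (S1), no step has taken place at a symbol of $t$. So the reduct is an instance of $t$, and its subterm at $u$ is a reduct of $(s|_u)[\bullet]_{w'}$. It therefore contains $\bullet$. It is incompatible with the members of $P(Q,t)$ because $Q/(t,u)\subseteq Q'$, and with the other members of $Q\cup L$ by the invariant. In particular no root step is ever possible, which proves the claim.

Finally, given a redex-free term containing $\Omega$, apply the claim to an outermost soft subterm. By (S1), no step takes place above that subterm, so the resulting occurrence is an index. ∎

## 4 From Strategies to λ-Terms

Fix an orthogonal system whose left-hand sides have a strategy $Q_1,\dots,Q_K$. Let its signature be $f_1,\dots,f_m$. By adding unused symbols we may assume $m\ge2$.

We write $\to_h$ for weak head reduction, $(\lambda x.M)N\vec P\to_h M[x:=N]\vec P$. We write $M\Downarrow W$ if the weak head reduction of $M$ ends in an abstraction $W$. The *last argument* of an application $MN$ is $N$.

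### 4.1 The Construction

The construction has two versions. The *tupled* version uses

$$\mathrm{wrap}(A_1,\dots,A_K)=\lambda q.\,q\,A_1\cdots A_K,\qquad \mathrm{view}_j(M)=M\,(\lambda a_1\dots a_K\,d.\,a_j)\,M .$$

The *plain* version, available when $K=1$, uses $\mathrm{wrap}(A_1)=A_1$ and $\mathrm{view}_1(M)=M$. In both versions

$$\mathrm{view}_j(\mathrm{wrap}(\vec A))\to_h^*A_j,\tag{1}$$

and every term of this reduction before the final one has last argument $\mathrm{wrap}(\vec A)$.

Let $\pi_j=\lambda a_1\dots a_K.\,a_j$ and $[f_i](\vec N)=\lambda k_1\dots k_m.\,k_i\,\vec N$. Let $e$ be a fresh variable, which will stand for the evaluator. Put $[\![x]\!]_e=x$. For $s=f(s_1,\dots,s_n)$ put

$$\langle s\rangle_e=[f]([\![s_1]\!]_e,\dots,[\![s_n]\!]_e),\qquad [\![s]\!]_e=\mathrm{wrap}(e\,\pi_1\langle s\rangle_e,\ \dots,\ e\,\pi_K\langle s\rangle_e).$$

Next we define a *matcher* $M^j_t$ for each $j$ and each non-variable linear term $t$. We name the variable at position $u$ of $t$ by $x_u$. Let $\vec C^{\,j}_{t,u}$ be the list of $m$ terms whose entry for an $n$-ary symbol $f$ is

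$$\lambda x_{u1}\dots x_{un}.\ M^j_{t[f(x_{u1},\dots,x_{un})]_u}.$$

With $I=\lambda x.x$ and $d$ fresh, set

$$M^j_t=\begin{cases}\lambda d.\ \mathrm{view}_j([\![r]\!]_e)&\text{if } t\to r\text{ is a rule},\\ \mathrm{view}_{j'}(x_u)\ \vec C^{\,j}_{t,u}&\text{if } t\text{ is a proper prefix and the strategy chooses }u,Q_{j'}\text{ for }(Q_j,t),\\ I&\text{otherwise.}\end{cases}$$

The recursion ends because there are finitely many proper prefixes. Using Turing's fixed-point combinator $\Theta$, which satisfies $\Theta G\to_h^+G(\Theta G)$, define the closed term

$$E=\Theta\,(\lambda e\,i.\ i\,H_1\cdots H_K),\qquad H_j=\lambda x.\ x\ \vec C^{\,j}_{x_\varepsilon,\varepsilon}\ x .$$

We write $[\![s]\!]$ and $\langle s\rangle$ for the results of substituting $E$ for $e$. Then $[\![-]\!]$ is an interpretation. For non-variable $s$, let $\mathrm{ev}_j(s)=E\,\pi_j\langle s\rangle$. Let $M^j_t[\sigma]$ be $M^j_t$ with $E$ substituted for $e$ and $[\![\sigma(x_u)]\!]$ for each $x_u$.

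If $t=f(x_1,\dots,x_n)$ and $s=t\sigma$, unfolding the definitions gives

$$\mathrm{ev}_j(s)\ \to_h^+\ H_j\,\langle s\rangle\ \to_h^+\ M^j_t[\sigma]\ \langle s\rangle .\tag{2}$$

Every term of this reduction has last argument $\langle s\rangle$. This copy stays in place while the matcher runs, and it will let us read back arbitrary β-reducts.

### 4.2 Preservation and Reflection

**Lemma 4.1.** *If $p\in Q_j$ or $p$ is a ground normal form, then $\mathrm{ev}_j(p)\to_\beta^+\langle p\rangle$. If $p\to r$ is a rule, then $\mathrm{ev}_j(p)\to_\beta^+\mathrm{view}_j([\![r]\!])$.*

*Proof.* We use induction on $p$, for all $j$ at once. By (2) we reach $M^j_t[\sigma]\,\langle p\rangle$ with $t\sigma=p$.

Suppose that $t$ is a proper prefix, and let the strategy choose $u$ and $Q_{j'}$. If $p\in Q_j\cup L$, then $p\in P(Q_j,t)$, so $p|_u\in Q_{j'}$. Otherwise $p|_u$ is a ground normal form. In both cases (1) and the induction hypothesis give $\mathrm{view}_{j'}([\![p|_u]\!])\to_\beta^*\langle p|_u\rangle$. Hence $M^j_t[\sigma]\to_\beta^+M^j_{t'}[\sigma']$, where $t'$ extends $t$ by the symbol of $p$ at $u$ and $t'\sigma'=p$.

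Repeating this, we reach some $t\le p$ that is not a proper prefix. If $p\in L$, then $t=p$, and the matcher is $\lambda d.\,\mathrm{view}_j([\![r]\!])$. Otherwise $t\notin L$, since $p$ is a value pattern or a normal form, and the matcher is $I$. One more step finishes either case. ∎

For the converse direction we first describe the big-step behaviour of the translation.

**Lemma 4.2.**

1. *If $\mathrm{view}_j([\![s]\!])\Downarrow W$, then $W=\langle s'\rangle$ for some $s'$ with $s\to^*s'$.*
2. *If $M^j_t[\sigma]\Downarrow W$, then $W=I$, or $W=\lambda d.\,\mathrm{view}_j([\![s']\!])$ for some $s'$ with $t\sigma\to^+s'$.*

*Proof.* We use simultaneous induction on the number of weak head steps.

For part 1, $s$ cannot be a variable. By (1) and (2), the reduction reaches $M^j_t[\sigma]\,\langle s\rangle$ with $t\sigma=s$ in at least one step. The matcher must then evaluate to an abstraction, and part 2 applies to it. If the abstraction is $I$, then $W=\langle s\rangle$. Otherwise the next term is $\mathrm{view}_j([\![s']\!])$ with $s\to^+s'$, and part 1 applies to the remaining steps.

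For part 2, only the case of a proper prefix needs an argument. There $\mathrm{view}_{j'}([\![\sigma(x_u)]\!])$ evaluates to an abstraction in fewer steps. By part 1 this abstraction is $\langle f(\vec v)\rangle$ with $\sigma(x_u)\to^*f(\vec v)$. The reduction continues to $M^j_{t'}[\sigma']$, where $t'$ extends $t$ by $f$ at $u$ and $t'\sigma'=(t\sigma)[f(\vec v)]_u$. Since $t\sigma\to^*t'\sigma'$, the induction hypothesis gives the claim. ∎

Define a partial *read-back* function $\rho$ on λ-terms by

$$\rho(x)=x,\qquad \rho(MN)=\rho(N),\qquad \rho([f](N_1,\dots,N_n))=f(\rho(N_1),\dots,\rho(N_n)).$$

In the tupled version we add the clause $\rho(\lambda q.\,q\,N_1\cdots N_K)=\rho(N_K)$. The clauses are disjoint because $m\ge2$. By induction, $\rho([\![s]\!])=s$.

We use the following consequence of standardisation [12]. If $M\to_\beta^*N$, then $M\to_h^*M'\to_\beta^*N$ for some $M'$ with this property: if $M'$ is an application $M_1M_2$, then $N=N_1N_2$ with $M_i\to_\beta^*N_i$.

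**Lemma 4.3.** *If $N$ is a β-reduct of $\langle s\rangle$, $[\![s]\!]$, $\mathrm{ev}_j(s)$ or $\mathrm{view}_j([\![s]\!])$, then $\rho(N)$ is defined and $s\to^*\rho(N)$.*

*Proof.* We use induction on the size of $N$.

A reduct of $\langle f(s_1,\dots,s_n)\rangle$ has the form $[f](N_1,\dots,N_n)$ with $[\![s_i]\!]\to_\beta^*N_i$. The induction hypothesis applies to each $N_i$.

The case of $[\![s]\!]$ is trivial if $s$ is a variable. Otherwise, in the tupled version, $N=\lambda q.\,q\,N_1\cdots N_K$ with $\mathrm{ev}_K(s)\to_\beta^*N_K$, and the induction hypothesis applies to $N_K$. In the plain version, $[\![s]\!]=\mathrm{ev}_1(s)$.

It remains to treat $\mathrm{ev}_j(s)$ and $\mathrm{view}_j([\![s]\!])$. We claim that each of their weak head reducts has one of the following forms, for some $s'$ with $s\to^*s'$:

- the variable $s'$;
- the term $\langle s'\rangle$;
- an application with last argument $\langle s'\rangle$ or $[\![s']\!]$.

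This holds for $\mathrm{view}_j(x)$, which has no weak head step, and it holds along (1) and (2). After (2), the last argument stays in place until the matcher has become an abstraction. By Lemma 4.2, the next term is then $\langle s\rangle$, where the reduction stops, or $\mathrm{view}_j([\![s']\!])$ with $s\to^+s'$, where the argument repeats. This proves the claim.

Now take $M'$ from standardisation. If it has the first form, then $N=s'$. The second form was treated at the start of the proof. If it has the third form, then $N=N_1N_2$, where $N_2$ is a reduct of $\langle s'\rangle$ or $[\![s']\!]$. The induction hypothesis gives $s'\to^*\rho(N_2)=\rho(N)$. ∎

**Theorem 4.4.** *Every strongly sequential orthogonal system has an interpretation that is exact on ground terms. If the system is non-collapsing or transitive, it has one that is exact on all terms.*

*Proof.* For a transitive system, use the plain version. Otherwise use the tupled version with a strategy from Proposition 3.3.

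(E1) By Lemma 4.1 and substitution, $\mathrm{ev}_j(l\sigma)\to_\beta^+\mathrm{view}_j([\![r\sigma]\!])$ for each rule $l\to r$. In the plain version this says $[\![l\sigma]\!]\to_\beta^+[\![r\sigma]\!]$. In the tupled version, if $r\sigma$ is not a variable, (1) continues the reduction to $\mathrm{ev}_j(r\sigma)$. Doing so in all $K$ components gives $[\![l\sigma]\!]\to_\beta^+[\![r\sigma]\!]$. The proviso holds for ground steps and for non-collapsing rules. Steps below the root follow, since each $[\![s_i]\!]$ occurs in $[\![f(s_1,\dots,s_n)]\!]$.

(E2) If $[\![s]\!]\to_\beta^*[\![t]\!]$, then $s\to^*\rho([\![t]\!])=t$ by Lemma 4.3. If $[\![s]\!]=_\beta[\![t]\!]$, the two terms have a common reduct $N$, and both $s$ and $t$ reduce to $\rho(N)$.

(E3) Let $s,t$ be ground normal forms with $\mathrm{BT}([\![s]\!])=\mathrm{BT}([\![t]\!])$. Equality of Böhm trees is a congruence. Applying $\mathrm{view}_1$ and Lemma 4.1 therefore gives $\mathrm{BT}(\langle s\rangle)=\mathrm{BT}(\langle t\rangle)$. So $s$ and $t$ have the same root, and corresponding arguments have translations with equal Böhm trees. By induction, $s=t$. ∎

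## 5 Equivalence of Sequentiality and Definability

We now extract a strategy from an arbitrary non-trivial ground model. The argument of Example 2.2 is not available, because the rules are only assumed to hold on translations of ground terms, and all of these may be solvable. We obtain the divergence that we need from undecidability.

### 5.1 Queries

Fix disjoint, recursively enumerable, effectively inseparable sets $Y,Z\subseteq\mathbb N$ [13]. Fix a deterministic Turing machine that accepts the inputs in $Y$ and rejects those in $Z$. Let $U$ consist of the rules

$$\mathsf{if}(\mathsf{yes},x,y)\to x,\qquad \mathsf{if}(\mathsf{no},x,y)\to y$$

and the following encoding of the machine. Tape symbols are unary, $\square$ is the blank, and states are binary symbols. A right move becomes $q(x,a(y))\to q'(b(x),y)$, and a left move becomes $q(x,a(y))\to\bar q'(x,b(y))$. We add

$$\bar q(a(x),y)\to q(x,a(y)),\qquad \bar q(\mathsf{nil},y)\to q(\mathsf{nil},\square(y)),$$

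and $q(x,\mathsf{nil})\to q(x,\square(\mathsf{nil}))$ for non-halting $q$. The two halting states have the rules $q(x,y)\to\mathsf{yes}$ and $q(x,y)\to\mathsf{no}$, respectively.

Each defined symbol of $U$ inspects only the root constructor of at most one fixed argument, so $U$ is transitive. There is a computable sequence of ground terms $\mathsf{run}_n$ with $\mathsf{run}_n\to^*\mathsf{yes}$ for $n\in Y$ and $\mathsf{run}_n\to^*\mathsf{no}$ for $n\in Z$.

For the rest of this subsection, fix a non-trivial ground model of a system that contains $U$. Write $B(s)=\mathrm{BT}([\![s]\!])$ for ground $s$. A node of a Böhm tree carries either $\bot$ or a *label*, which records the binders, the head variable and the number of children, up to renaming of bound variables.

Call an address *common* if it and each of its ancestors carry a label that is the same in all trees $B(s)$. A *query* is an address whose proper ancestors are common and at which two of the trees $B(s)$ differ. Queries exist: take a shortest address at which two of the trees differ. A ground term $s$ *answers* a query $\alpha$ if $B(s)$ has a label at $\alpha$. Otherwise $B(s)$ has $\bot$ there. By definition, every query is answered by some term.

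**Lemma 5.1.** *For every query there is a ground term that does not answer it.*

*Proof.* Suppose that all ground terms answer $\alpha$. Choose $s_0,s_1$ with different labels at $\alpha$. The label of $B(\mathsf{if}(\mathsf{run}_n,s_0,s_1))$ at $\alpha$ exists for every $n$, and we can compute it by head reduction along the path to $\alpha$. It is the label of $s_0$ for $n\in Y$ and that of $s_1$ for $n\in Z$. This separates $Y$ from $Z$ recursively, a contradiction. ∎

We use two theorems on Böhm trees. Let $\sqsubseteq$ be the order in which $\bot$ may be replaced by any tree, and let $C$ be a context with $n$ holes. We regard finite Böhm trees as terms, with $\bot$ unsolvable.

- **Continuity** [1, §14.3]. $\mathrm{BT}(C[\vec M])$ is the supremum of the trees $\mathrm{BT}(C[\vec A])$ with $A_i\sqsubseteq\mathrm{BT}(M_i)$ finite. In particular it is monotone in the trees $\mathrm{BT}(M_i)$.
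- **Sequentiality** (Berry [3]; see [1, Theorem 14.4.8]). Suppose that $\mathrm{BT}(C[\vec A])$ has $\bot$ at $\gamma$, and that $\mathrm{BT}(C[\vec M])$ has a label at $\gamma$ for some $\vec M\sqsupseteq\vec A$. Then some $A_i$ has $\bot$ at an address $\alpha'$ with the following property: whenever $\vec M\sqsupseteq\vec A$ and $\mathrm{BT}(M_i)$ has $\bot$ at $\alpha'$, the tree $\mathrm{BT}(C[\vec M])$ has $\bot$ at $\gamma$.

**Lemma 5.2.** *Let $\alpha$ be a query and $t$ a term. Suppose that some ground instances of $t$ answer $\alpha$ and some do not. Then there are a variable $x$ of $t$ and a query $\alpha'$ such that, for every ground substitution $\sigma$, if $t\sigma$ answers $\alpha$ then $\sigma(x)$ answers $\alpha'$.*

*Proof.* Let $x_1,\dots,x_n$ be the variables of $t$, and let $C[\vec M]=(\lambda\vec x.[\![t]\!])\,\vec M$. Choose $\sigma_0$ such that $t\sigma_0$ answers $\alpha$. By continuity there are finite trees $A^0_i\sqsubseteq B(\sigma_0(x_i))$ such that $\mathrm{BT}(C[\vec A^0])$ has a label at $\alpha$.

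Let $A_i$ keep the labels of $A_i^0$ at common addresses, and cut off everything else with $\bot$. Then $A_i\sqsubseteq B(s)$ for every ground term $s$. Hence $\mathrm{BT}(C[\vec A])\sqsubseteq B(t\sigma)$ for every ground $\sigma$. Some $t\sigma$ does not answer $\alpha$, so $\mathrm{BT}(C[\vec A])$ has $\bot$ at an address $\gamma$ that is $\alpha$ or an ancestor of $\alpha$.

The tree $\mathrm{BT}(C[\vec A^0])$ has a label at $\gamma$, so sequentiality provides $i$ and $\alpha'$. It follows that $A_i^0$ has a label at $\alpha'$, while $A_i$ has $\bot$ there. Thus the proper ancestors of $\alpha'$ are common, $\alpha'$ itself is not, and $B(\sigma_0(x_i))$ has a label at $\alpha'$. So $\alpha'$ is a query.

If $\sigma(x_i)$ does not answer $\alpha'$, then $B(t\sigma)$ has $\bot$ at $\gamma$, and $t\sigma$ does not answer $\alpha$. Take $x=x_i$. ∎

### 5.2 The Test System

Assume that $L$ shares no symbols with $U$. Give every symbol of $L$ three further arguments, placed last. For a linear term $p$, let $p^+$ result from filling these arguments with distinct fresh variables at every symbol occurrence. We call the first of the three variables the *flag* of the occurrence, and the other two its *outputs*. Let $p^*$ be $p^+$ with $\mathsf{yes}$ substituted for every flag.

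The *test system* $T(L)$ consists of $U$ and, for each $l\in L$, the rule

$$l^+\to\mathsf{if}(d_1,\ \mathsf{if}(d_2,\ \cdots\mathsf{if}(d_k,z,z')\cdots,\ z'),\ z').$$

Here $d_1,\dots,d_k$ are the flags of $l^+$, and $z,z'$ are the outputs of its root. An instance whose flags are all $\mathsf{yes}$ or $\mathsf{no}$ reduces to the value of $z$ if all are $\mathsf{yes}$, and to the value of $z'$ otherwise. The system is orthogonal, and no left-hand side inspects the added arguments.

**Lemma 5.3.** *If $T(L)$ has a non-trivial ground model, then $L$ has a strategy.*

*Proof.* For each query $\alpha$, put

$$Q_\alpha=\{q\in V\mid\text{every ground instance of }q^*\text{ answers }\alpha\}.$$

We show that these sets carry a strategy. Fix $\alpha$ and a proper prefix $t$ of some $l\in L$. Let $a$ be a ground term that answers $\alpha$, and let $z,z'$ be the root outputs.

Every ground instance of $l^*$ is an instance of $t^*$ and reduces to the value of $z$. By Lemma 5.1, some of these instances answer $\alpha$ and some do not. Lemma 5.2 therefore gives a variable $x$ of $t^*$ and a query $\alpha'$. Let $o$ be a ground term that does not answer $\alpha'$. No ground instance of $t^*$ with $x:=o$ answers $\alpha$.

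We first show that $x$ is not an output. If $x$ is an output other than $z$, take a ground instance of $l^*$ with $x:=o$ and $z:=a$. If $x=z$, take a ground instance of $l^+$ with $z:=o$ and $z':=a$, whose flags are $\mathsf{yes}$ at the symbols of $t$ and $\mathsf{no}$ at the other symbols of $l$. Some flag is $\mathsf{no}$, since $t$ is a proper prefix. In either case we have an instance of $t^*$ with $x:=o$ that reduces to $a$, a contradiction.

So $x$ is a variable of $t$, say at position $u$. Let $p\in P(Q_\alpha,t)$, and let $s$ be any ground instance of $(p|_u)^*$. Extend $s$ to a ground instance of $p^*$ with $z:=a$. This instance answers $\alpha$: by the definition of $Q_\alpha$ if $p\in Q_\alpha$, and because it reduces to $a$ if $p\in L$. It is also an instance of $t^*$ with $x:=s$. Hence $s$ answers $\alpha'$.

Since $o$ does not answer $\alpha'$, the term $p|_u$ is not a variable. It is thus a value pattern, and it belongs to $Q_{\alpha'}$. So $u$ is strict for $(Q_\alpha,t)$, and $Q_\alpha/(t,u)\subseteq Q_{\alpha'}$. ∎

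We can now prove the characterisation.

**Theorem 5.4.** *For a finite non-overlapping set $L$ of left-hand sides, the following are equivalent.*

1. *$L$ is strongly sequential.*
2. *$T(L)$ has an interpretation that is exact on ground terms.*
3. *$T(L)$ has a non-trivial ground model.*

*Proof.* (1)⇒(2). By Proposition 3.3, $L$ has a strategy $\mathcal Q$. Let $V_U$ be the set of value patterns of $U$. The proper prefixes of the terms $l^+$ are the terms $t^+$, where $t$ is a proper prefix for $L$. So the sets $\{q^+\mid q\in Q\}\cup V_U$, for $Q\in\mathcal Q$, carry a strategy for $T(L)$: follow $\mathcal Q$ at these prefixes, and choose the inspected argument at the prefixes of $U$. Now apply Proposition 3.3 and Theorem 4.4.

(2)⇒(3). By (E1) the interpretation is a ground model. By (E3) it distinguishes $\mathsf{yes}$ from $\mathsf{no}$.

(3)⇒(1). This is Lemma 5.3 followed by Proposition 3.3. ∎

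Theorems 4.4 and 5.4 show that no criterion on left-hand sides can improve on strong sequentiality, provided it ignores unused arguments and unrelated rules.

**Corollary 5.5.** *Let $\mathcal K$ be a class of finite non-overlapping sets of left-hand sides. Suppose that it is closed under adding variable arguments to symbols, and under adding the left-hand sides of a disjoint copy of $U$. Then all orthogonal systems with left-hand sides in $\mathcal K$ have interpretations that are exact on ground terms if and only if all members of $\mathcal K$ are strongly sequential.*

## 6 Individual Systems and Undecidability

A system that is not strongly sequential can still be definable because of its particular right-hand sides. Whether this happens cannot be decided. Call a direct definition *faithful* if $[\![s]\!]=_\beta[\![t]\!]$ implies $s\leftrightarrow^*t$.

**Theorem 6.1.** *For finite orthogonal constructor systems, having a direct definition is $\Sigma^0_1$-complete. Having a faithful direct definition is undecidable, and so is having a non-trivial ground model.*

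*Proof.* Let $F$ be a new symbol, and take Berry's three patterns with two extra arguments:

$$p_1=F(\mathsf{yes},\mathsf{no},x,y,y'),\qquad p_2=F(x,\mathsf{yes},\mathsf{no},y,y'),\qquad p_3=F(\mathsf{no},x,\mathsf{yes},y,y').$$

Let $R_n$ be the orthogonal constructor system consisting of $U$ and the rules

$$p_1\to\mathsf{if}(\mathsf{run}_n,y,p_1),\qquad p_2\to\mathsf{if}(\mathsf{run}_n,y',p_2),\qquad p_3\to\mathsf{if}(\mathsf{run}_n,y',p_3).$$

Every direct definition of $R_n$ is a non-trivial ground model, because the rules for $\mathsf{if}$ force $[\![\mathsf{yes}]\!]$ and $[\![\mathsf{no}]\!]$ to have different Böhm trees.

Let $n\in Y$. Then $p_1\to^*y$, $p_2\to^*y'$ and $p_3\to^*y'$. Suppose that $R_n$ has a non-trivial ground model. Take a query $\alpha$ and a term $a$ that answers it. By Lemma 5.1 and the reduction $p_1\to^*y$, Lemma 5.2 applies to $F(x_1,x_2,x_3,y,y')$. It gives one of the five variables and a query $\alpha'$. Let $o$ be a term that does not answer $\alpha'$.

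- If the variable is some $x_i$, take the pattern with $x$ in argument $i$, and put $x:=o$ and $y:=y':=a$.
- If it is $y$, take a ground instance of $p_2$ with $y:=o$ and $y':=a$.
- If it is $y'$, take a ground instance of $p_1$ with $y':=o$ and $y:=a$.

In each case the instance reduces to $a$ and so answers $\alpha$, contrary to Lemma 5.2. Hence $R_n$ has no non-trivial ground model.

Let $n\in Z$. Then $\mathsf{if}(\mathsf{run}_n,s,t)\to^*t$ in $U$ for all $s$ and $t$. Let $R'_n$ consist of $U$ and the single rule

$$p\to\mathsf{if}(\mathsf{run}_n,\ y,\ \mathsf{if}(\mathsf{run}_n,y',p)),\qquad\text{where } p=F(x_1,x_2,x_3,y,y').$$

This system is transitive, so by Theorem 4.4 it has an interpretation that is exact on all terms. Each $F$-step of $R_n$ is a non-empty reduction of $R'_n$: apply the new rule, then evaluate the inner conditional for $p_1$, or the outer one for $p_2$ and $p_3$. In both systems the two sides of every $F$-rule are convertible by the rules of $U$, so the systems have the same conversion relation. The interpretation is therefore a faithful direct definition of $R_n$.

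All three properties thus hold for $n\in Z$ and fail for $n\in Y$. Since $Y$ and $Z$ are recursively inseparable, all three are undecidable.

Finally, direct definability is recursively enumerable. An interpretation is a direct definition exactly when $[\![l]\!]\to_\beta^+[\![r]\!]$ for each rule and $[\![f(\vec x)]\!]\to_\beta^+[\![f(\vec x)]\!]$ holds whenever needed for a step in an argument that $[\![f(\vec x)]\!]$ discards. If steps in discarded arguments are allowed to translate to the empty reduction, as in Klop's formulation, only the finitely many conditions on the rules remain. We use this convention for the completeness claim; the two cases above hold with or without it. The set of $n$ for which $R_n$ is directly definable is then recursively enumerable, contains $Z$ and is disjoint from $Y$. By effective inseparability it is creative, and hence $\Sigma^0_1$-complete [13]. ∎

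## 7 Conclusions and Further Work

On ground terms, strong sequentiality is exactly the condition on left-hand sides that guarantees definability in the λ-calculus. When it holds, the definition preserves and reflects reduction. When it fails, the test system has no non-trivial model in Böhm trees. Once right-hand sides are taken into account, definability is undecidable.

Two matters remain outside these results. Our converse assumes that some two ground terms receive different Böhm trees. We do not know whether it extends to ground translations that reflect β-conversion but give all terms the same Böhm tree. We also do not treat the further question in Klop's problem, on universal rewrite systems.
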